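# Diagrams in a model category need not form a model category

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complete and cocomplete model category $\mathcal M$, with functorial factorizations, such that for every nontrivial group $G$ the category $\mathcal M^G$ admits no model structure at all with the objectwise weak equivalences. We also determine the small categories $D$ for which $M^D$ always admits the injective model structure. They are exactly those equivalent to inverse categories, even if $M$ is required to be proper, simplicial and cofibrantly generated. In contrast, diagrams of topological spaces of any shape admit the injective model structure.

## 1. Introduction

Let $M$ be a model category and $D$ a small category. There are two basic questions about $M^D$.

1. Does it admit *some* model structure whose weak equivalences are the objectwise ones?
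2. When does it admit the *injective* model structure, in which the cofibrations are objectwise as well?

The second is Problem 4.1 of Bayeh, Hess, Karpova, Kędziorek, Riehl and Shipley [BHKKRS].

### Previous results

The known answers are sufficient conditions of two kinds.

*Conditions on $D$.* The injective structure exists for all $M$ if $D$ is an inverse category, that is, if non-identity arrows strictly lower an ordinal-valued degree. Some model structure exists if $D$ is a Reedy category [Hov, Theorems 5.1.3 and 5.2.5], or an almost-Reedy category in the sense of Shulman [Shu]. Berger and Moerdijk [BM, Theorem 1.6] allow automorphisms, but they assume that each $M^{\mathrm{Aut}(d)}$ already has the projective model structure.

*Conditions on $M$.* The projective structure exists for all $D$ if $M$ is cofibrantly generated [Hir, Theorem 11.6.1]. The injective structure exists if $M$ is combinatorial, by work of Smith [Lur, Proposition A.2.8.2]. The strongest general result is that both exist if $M$ is accessible. It is due to Hess, Kędziorek, Riehl and Shipley [HKRS, Theorem 3.4.1], with a corrected proof in [GKR] and an enriched version in [Mos]. These theorems on injective structures require $M$ to be locally presentable. The criterion of [BHKKRS, §4.3] does not, but it assumes one of the two factorizations.

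A negative answer to the first question has long been suspected. Dwyer and Spalinski [DS, p. 121] called a natural model structure on $M^D$ "unlikely". Model approximations [CS] and cofibration categories [RB] give ways to work without one. We know of no counterexample in the literature, either to the first question or to the existence of injective structures for cofibrantly generated $M$.

### New results

**Theorem A.** *There is a model category $\mathcal M$, with functorial factorizations, that has the following property. If a small category $D$ has an endomorphism $g$ with $g^{n+1}\neq g^n$ for all $n\ge 0$, then $\mathcal M^D$ admits no model structure whose weak equivalences are the objectwise ones.*

Nothing is assumed about the cofibrations, fibrations or factorizations of the hypothetical structure. The theorem applies to the monoid $\mathbb N$ and to every category with a non-identity automorphism. Examples include all nontrivial groups, finite sets, Segal's $\Gamma$, Connes' $\Lambda$ and the tree category $\Omega$.

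**Corollary 1.1.** *Let $D$ be a generalized Reedy category in the sense of [BM], for example a groupoid. Then $M^D$ admits a model structure with objectwise weak equivalences for every $M$ if and only if $D$ is equivalent to an ordinary Reedy category.*

Indeed, either $D$ has a non-identity automorphism, or its skeleton is a Reedy category.

**Theorem B.** *There is a proper, simplicial, cofibrantly generated model category $\mathcal N$, Quillen equivalent to simplicial sets, such that the following are equivalent for every small category $D$:*

1. *$M^D$ admits the injective model structure for every model category $M$;*
2. *$\mathcal N^D$ admits the injective model structure;*
3. *$D$ is equivalent to an inverse category.*

Dually, the projective structure exists for all $M$ exactly when $D$ is equivalent to a direct category. The standard examples that are cofibrantly generated but not locally presentable behave better than $\mathcal N$.

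**Theorem C.** *Let $\mathcal T$ be the category of topological spaces, of $k$-spaces, or of compactly generated weak Hausdorff spaces, with Quillen's model structure. Then $\mathcal T^D$ admits the injective model structure for every small $D$.*

All proofs are in ZFC. The obstruction in Theorems A and B is Cantor's theorem, as in the classical proof that the power set functor has no initial algebra.

### Conventions

Model categories are locally small and bicomplete. A model structure is a class $\mathcal W$ with the two-out-of-three property, together with weak factorization systems $(\mathcal C\cap\mathcal W,\mathcal F)$ and $(\mathcal C,\mathcal F\cap\mathcal W)$. To obtain a weak factorization system it suffices to check factorization, lifting and closure under retracts. "Cofibrantly generated" has the usual meaning of [Hir].

We write $\mathcal P$ for the covariant power set functor, applied to underlying sets. The basis element corresponding to a subset $\Sigma$ is written $[\Sigma]$.

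We use one standard fact twice. A map in $M^D$ with the right lifting property against all objectwise cofibrations is an objectwise trivial fibration. To see this, test it against the maps $D(d,-)\cdot i$, where $i$ is a cofibration of $M$.

## 2. Gluing

The constructions in this section are variants of the Grothendieck construction of model categories [Roi, Sta, HP] and of Shulman's bigluing [Shu].

Let $\pi\colon\mathcal C\to\mathcal B$ be a Grothendieck bifibration. Each arrow $u$ of $\mathcal B$ gives an adjunction $u_!\dashv u^*$ between fibres. A map $X\to Y$ over $u$ corresponds to maps $u_!X\to Y$ and $X\to u^*Y$. Maps over identities are called *vertical*.

**Lemma 2.1.** *Suppose that $\mathcal B$ and all fibres are bicomplete.*

(a) *$\mathcal C$ is bicomplete, and $\pi$ preserves limits and colimits.*

(b) *Suppose the fibres are model categories and all $u_!\dashv u^*$ are Quillen adjunctions. Then $\mathcal C$ is a model category as follows. A map $X\to Y$ over $u$ is a cofibration if $u_!X\to Y$ is one, and a fibration if $X\to u^*Y$ is one. It is a weak equivalence if $u$ is invertible and $u_!X\to Y$ is a weak equivalence.*

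(c) *This model category has functorial factorizations if the factorizations of vertical maps are functorial for all commutative squares in $\mathcal C$ between vertical maps. That can be arranged when $\mathcal B=\{1<2\}$ and both fibres have functorial factorizations.*

*Proof.* (a) To form a colimit, take the colimit in $\mathcal B$, push the diagram forward to the fibre over it, and take the colimit there. Limits are dual.

(b) Two-out-of-three is clear. Suppose $f$ is a retract of a (trivial) cofibration $f'$. Then the vertical map $u_!X\to Y$ associated with $f$ is a retract of a pushforward of the one associated with $f'$. So (trivial) cofibrations are closed under retracts, and dually so are (trivial) fibrations.

For the factorizations, factor $u_!X\to Y$ as a cofibration and a trivial fibration, or factor $X\to u^*Y$ as a trivial cofibration and a fibration. In a lifting problem, one side lies over an isomorphism, so there is a unique filler in $\mathcal B$. Pushing forward or pulling back along it gives a solvable lifting problem in one fibre.

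(c) The first assertion follows from the construction in (b). For the second, let $L\dashv R$ be the adjunction, and let $E_1,E_2$ be the middle objects of functorial factorizations of the same type in the two fibres. For $f\colon X\to Y$ in the first fibre, use instead the middle object
$$E_1'f=E_1\bigl(X\to Y\times_{RLY}RE_2(Lf)\bigr).$$
This gives a factorization of the same type, because $R$ is right Quillen. A square from $f$ to an arrow $f'$ of the second fibre induces $E_1'f\to RE_2(Lf)\to RE_2f'$, which provides the required functoriality. ∎

Let $\mathcal A$ be bicomplete, and let $F,G$ be *arbitrary* functors from $\mathcal A$ to a bicomplete abelian category. Write $\mathrm{Gl}(F,G)$ for the category of objects $A\in\mathcal A$ equipped with a complex
$$FA\to T\to GA.$$
Here and below, "complex" means that the composite is zero.

The projection to $\mathcal A$ is a bifibration. Pushforward is pushout along $F$ of the map, and pullback is pullback along $G$ of the map. Each fibre is a coslice of a slice of the abelian category. Hence $\mathrm{Gl}(F,G)$ is bicomplete. For a diagram with all $T_i=0$, the colimit and the limit have, respectively,
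$$T=\operatorname{coker}\Bigl(\bigoplus FA_i\to F(\operatorname{colim}A_i)\Bigr),\qquad T=\ker\Bigl(G(\lim A_i)\to\prod GA_i\Bigr).\tag{2.1}$$

**Lemma 2.2.** *Let $\mathcal A$ be a model category with functorial factorizations. Suppose $F$ inverts trivial cofibrations and $G$ inverts trivial fibrations. Then $\mathrm{Gl}(F,G)$ is a model category with functorial factorizations. Its cofibrations and fibrations are detected in $\mathcal A$. Its weak equivalences are the maps that are weak equivalences in $\mathcal A$ and isomorphisms on $T$.*

*Proof.* Two-out-of-three and closure under retracts are clear. By the hypothesis on $F$, the trivial cofibrations are exactly the cocartesian maps over trivial cofibrations of $\mathcal A$. The universal property of such maps lifts the functorial (trivial cofibration, fibration) factorization from $\mathcal A$. It also lifts any filler from $\mathcal A$. The other weak factorization system is dual. ∎

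## 3. The model category of Theorem A

Fix a prime $p$, and work with vector spaces over $k=\mathbb F_p$. Put
$$\Psi(U,V)=k[\mathcal PU]\otimes k^{V^*}.$$
Here $k^{V^*}$ is the space of *all* functions on the dual of $V$. It is covariant in $V$ by the rule $(v_*z)(\mu)=z(\mu v)$.

Let $\mathcal E$ be the category of short exact sequences
$$e=(0\to I\to N\to Q\to 0).$$
It is equivalent to the reflective subcategory of monomorphisms in the arrow category of vector spaces, so it is bicomplete.

We define three categories. In each, an object consists of $e\in\mathcal E$, vector spaces $U$ and $V$, and the following further data, where $\Psi=\Psi(U,V)$.

- In $\mathcal V$: a linear map $W\xrightarrow{\beta}Q\otimes\Psi$.
- In $\mathcal C_1$: a complex $V\xrightarrow{\alpha}W\xrightarrow{\beta}Q\otimes\Psi$.
- In $\mathcal C_2$: a complex $I\otimes\Psi\xrightarrow{\gamma}K\xrightarrow{\delta}U$.

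Morphisms are maps of all the data that commute with the structure maps. Define functors on $\mathcal C_1$ and $\mathcal C_2$, respectively, by
$$H_1=(\ker\beta/\operatorname{im}\alpha)\oplus\operatorname{coker}\beta,\qquad H_2=\ker\gamma\oplus(\ker\delta/\operatorname{im}\gamma).$$

**Lemma 3.1.** *The categories $\mathcal C_1$ and $\mathcal C_2$ have model structures with functorial factorizations, whose weak equivalences are the maps invertible on $e$, such that:*

- *the cofibrations of $\mathcal C_1$ are the maps injective on $U,V,W$, and $H_1$ inverts trivial fibrations;*
- *the fibrations of $\mathcal C_2$ are the maps surjective on $U,V,K$, and $H_2$ inverts trivial cofibrations.*

*Proof.* Both categories are bifibred over $\mathcal E$. In $\mathcal C_1$, pushforward leaves the triple $|X|=(U,V,W)$ unchanged, and pullback replaces $W$ by a fibre product. In $\mathcal C_2$, pullback leaves the triple $|X|=(U,V,K)$ unchanged, and pushforward replaces $K$ by a pushout. The fibres have the form $\mathrm{Gl}(F,G)$, so they are bicomplete.

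Given $X\in\mathcal C_2$ and a triple of vector spaces $S=(U_0,V_0,K_0)$, define $X\langle S\rangle$ over the same $e$ by
$$U'=U\oplus U_0\oplus K_0,\qquad V'=V\oplus V_0,\qquad K'=K\oplus K_0\oplus(I\otimes\Psi^\perp).$$
Here $\Psi(U',V')=\Psi(U,V)\oplus\Psi^\perp$ is the splitting induced by the inclusions and projections. Extend $\gamma$ by the identity of $I\otimes\Psi^\perp$. Extend $\delta$ by the identity on $K_0$ and by zero on $I\otimes\Psi^\perp$.

A map $X\langle S\rangle\to Y$ in $\mathcal C_2$ is the same as a map $X\to Y$ together with a map of triples $S\to|Y|$. Indeed, its values on $K_0\subset U'$ and on $I\otimes\Psi^\perp$ are forced by $\delta$ and $\gamma$.

So each fibre has a weak factorization system whose right maps are those surjective on $|{-}|$, and whose left maps are the retracts of the maps $X\to X\langle S\rangle$. The factorization
$$X\to X\langle|Y|\rangle\to Y$$
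is functorial for all squares between vertical maps. By inspection, $H_2$ inverts $X\to X\langle S\rangle$.

Dually, given $Y\in\mathcal C_1$ and $S=(U_0,V_0,W_0)$, define $Y\{S\}$ by
$$U'=U\oplus U_0,\qquad V'=V\oplus V_0\oplus W_0,\qquad W'=W\oplus W_0\oplus(Q\otimes\Psi^\perp).$$
Extend $\alpha$ by the identity of $W_0$, extend $\beta$ by the identity of $Q\otimes\Psi^\perp$, and use zero on the other new summands. A map $X\to Y\{S\}$ is the same as a map $X\to Y$ together with a map $|X|\to S$.

This gives a weak factorization system on each fibre. Its left maps are those injective on $|{-}|$, its right maps are the retracts of the maps $Y\{S\}\to Y$, and its factorization is $X\to Y\{|X|\}\to Y$. The functor $H_1$ inverts $Y\{S\}\to Y$.

Regard each fibre as a model category in which all maps are weak equivalences, and apply Lemma 2.1. ∎

There is a forgetful functor $\mathcal C_1\to\mathcal V$. There is also a functor $\mathcal C_2\to\mathcal V$, written $X\mapsto\widetilde X$, which takes $W$ to be the pushout
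$$\widetilde K=K\sqcup_{I\otimes\Psi}(N\otimes\Psi).$$
This pushout sits in an exact sequence
$$0\to K\to\widetilde K\xrightarrow{\beta}Q\otimes\Psi\to0.\tag{3.1}$$
It comes with maps $\tilde\gamma\colon N\otimes\Psi\to\widetilde K$ and $\tilde\delta\colon\widetilde K\to U$, where $\tilde\delta$ extends $\delta$. They satisfy $\tilde\delta\tilde\gamma=0$, and $\beta\tilde\gamma$ is the canonical surjection. Such data $(\widetilde K,\beta,\tilde\gamma,\tilde\delta)$ give an equivalent description of $\mathcal C_2$: one recovers $K$ as $\ker\beta$.

**Lemma 3.2.** *There is a Quillen adjunction $L\colon\mathcal C_1\rightleftarrows\mathcal C_2:R$ with $\mathcal C_2(LA,X)\cong\mathcal V(A,\widetilde X)$.*

*Proof.* The functor $\mathcal C_2\to\mathcal V$ has a left adjoint. It sends $(e,U,V,W)$ to the object with the same $e$ and $V$, and with
$$U'=U\oplus W,\qquad \widetilde K=W\oplus\bigl(N\otimes\Psi(U',V)\bigr),\qquad\tilde\delta(w,x)=(0,w).$$
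The maps $\beta$ and $\tilde\gamma$ are the evident ones.

The functor $\mathcal C_1\to\mathcal V$ has a right adjoint. It keeps $e$ and $U$, and puts
$$V'=V\oplus\ker\beta,\qquad W'=W\times_{Q\otimes\Psi(U,V)}\bigl(Q\otimes\Psi(U,V')\bigr),\qquad\alpha(v,x)=(x,0).$$
In both cases the universal property holds because the additional components of a morphism are forced by the structure maps. Composing the two adjunctions gives $L\dashv R$.

Let $A\to B$ be a cofibration of $\mathcal C_1$ and $X\to Y$ a fibration of $\mathcal C_2$, one of them invertible on $e$. We must fill any square in $\mathcal V$ from $A\to B$ to $\widetilde X\to\widetilde Y$. There is a filler on $e$. There are fillers on $U$ and $V$, since injections of vector spaces lift against surjections. After choosing these, it remains to lift the injection $W_A\to W_B$ against
$$\widetilde K_X\to\widetilde K_Y\times_{Q_Y\otimes\Psi_Y}(Q_X\otimes\Psi_X).$$
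This map is surjective by (3.1), because $K_X\to K_Y$ is surjective. ∎

Let $\mathcal C$ be the bifibration over $\{1<2\}$ defined by $L\dashv R$. Its objects are those of $\mathcal C_1$ and those of $\mathcal C_2$. A map from $A\in\mathcal C_1$ to $X\in\mathcal C_2$ is a map $A\to\widetilde X$ in $\mathcal V$, and there are no maps in the other direction. By Lemma 2.1, $\mathcal C$ is a model category with functorial factorizations.

Extend $H_1$ and $H_2$ to $\mathcal C$ by zero. They still invert trivial fibrations and trivial cofibrations, respectively. Lemma 2.2 therefore gives model categories with functorial factorizations
$$\mathcal M_p=\mathrm{Gl}(H_2\otimes H_2,\;H_1\otimes H_1),\qquad \mathcal M=\prod_p\mathcal M_p.$$
We identify $\mathcal C$ with the full subcategory of $\mathcal M_p$ on which $T=0$.

## 4. Proof of Theorem A

We first exhibit a family of unsolvable lifting problems in $\mathcal C^D$. We then use the tensor squares in the definition of $\mathcal M_p$ to show that any model structure would have to solve one of them.

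Let $g\colon d\to d$ be as in the theorem. If its powers are distinct, let $p$ be any prime. Otherwise the sequence $(g^n)$ has an eventual period $m\ge2$, and we choose $p$ dividing $m$.

For a $D$-diagram $E$ of vector spaces, write $E^g$ and $E_g$ for the kernel and cokernel of $g-1$ on $E(d)$. Call a functional $\mu$ on $E(d)$ *invariant* if $\mu g=\mu$.

### 4.1. The test diagrams

Let $N=k[D(d,-)]$, let $I\subset N$ be spanned by the elements $f-fg$, and let $Q=N/I$. This defines $e\in\mathcal E^D$. The class $q$ of $1_d$ lies in $Q^g$.

**Lemma 4.1.** *There is a functional $\chi$ on $Q(d)$ with $\chi(q)=1$ that vanishes on the image of $N^g$.*

*Proof.* A basis of $Q(d)$ is given by the classes of endomorphisms of $d$, where $f\sim f'$ if $fg^a=f'g^b$ for some $a,b\ge 0$. Let $\chi$ be the coefficient of the class of $1_d$. This class is stable under $f\mapsto gf$.

The support of a vector in $N^g$ is finite and is contained in its own image under $f\mapsto gf$. So this map permutes the support. Hence $N^g$ is spanned by the sums over cycles of $f\mapsto gf$.

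Each cycle is either disjoint from the class of $1_d$ or contained in it. In the second case, let $r$ be its length. Then $g^rf=f$ and $fg^a=g^b$ give $g^{r+b}=g^b$. Thus $p$ divides $r$, and $\chi$ of the cycle sum is $r=0$. ∎

Let $J$ be the diagram with
$$J(c)=\{\phi\colon D(c,d)\to k\mid \phi(gf)=\phi(f)\text{ for all }f\}.$$
Evaluation at $1_d$ identifies maps of diagrams $V\to J$ with invariant functionals on $V(d)$. The inverse sends $\mu$ to the map $x\mapsto(f\mapsto\mu(fx))$.

Define three diagrams over $e$:

- $O\in\mathcal C_2^D$ has $U=V=0$ and $\gamma$ the identity of $I\otimes\Psi(0,0)$.
- $Y\in\mathcal C_2^D$ has $U=0$, $V=J$ and $K=0$.
- $Z\in\mathcal C_1^D$ has $U=V=0$ and $\beta$ the identity of $Q\otimes\Psi(0,0)$.

Among diagrams over $e$, the diagram $O$ is initial in $\mathcal C_2^D$ and $Z$ is terminal in $\mathcal C_1^D$. By (3.1), the map $\beta$ of $\widetilde Y$ is invertible. So a map to $Y$ over the identity of $e$, from either kind of diagram, is the same as an invariant functional on $V(d)$.

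### 4.2. An unsolvable lifting problem

**Proposition 4.2.** *Let $r\colon X\to Y$ be a map in $\mathcal C_2^D$ with $H_2X=0$. Let $A\in\mathcal C_1^D$ be the diagram over $e$ with $U_A=U_X$ and $V_A=W_A=0$. Let $i\colon A\to B$ be a map in $\mathcal C_1^D$ with $H_1B=0$. Suppose that $i$ and $r$ lie over the identity of $e$. Then $i$ does not have the left lifting property against $r$ in $\mathcal C^D$.*

*Proof.* **Step 1: a value not attained on fixed vectors of $X$.** Write $U=U_X$, and let $\lambda$ be the invariant functional on $V_X(d)$ that corresponds to $r$. Define
$$\sigma\colon\mathcal P(U(d))\to\mathcal P(U^g),\qquad\sigma(\Sigma)=\bigcup_{n\ge0}(g^n\Sigma\cap U^g).$$
The union is increasing, so $\sigma(g\Sigma)=\sigma(\Sigma)$. Also $\sigma(\Sigma)=\Sigma$ when $\Sigma\subset U^g$. Therefore
$$\tau=\sigma\otimes\mathrm{ev}_\lambda\colon\Psi_X(d)\to k[\mathcal P(U^g)]$$
satisfies $\tau g=\tau$. Put
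$$\omega=(\chi\otimes\tau)\beta\colon\widetilde K_X(d)\to k[\mathcal P(U^g)].$$

Since $H_2X=0$, the sequence $0\to N\otimes\Psi_X\to\widetilde K_X\to U$ is exact. Hence so is
$$0\to(N\otimes\Psi_X)^g\to\widetilde K_X^{\,g}\to U^g.$$
The map $1\otimes\tau$ sends $(N\otimes\Psi_X)^g$ into $N^g\otimes k[\mathcal P(U^g)]$. By Lemma 4.1, $\omega$ therefore vanishes on $(N\otimes\Psi_X)^g$. So $\omega(\widetilde K_X^{\,g})$ has cardinality at most $|U^g|$. By Cantor's theorem there is a subset $\Sigma\subset U^g$ with
$$[\Sigma]\notin\omega(\widetilde K_X^{\,g}).\tag{4.1}$$

**Step 2: a fixed vector of $B$.** Write $V=V_B(d)$ and $\kappa=\dim(V_B)_g$. Let $\Omega\subset V^*$ be the set of invariant functionals. It is the dual of $(V_B)_g$, so $|\Omega|=p^\kappa>\kappa$.

Restriction $(k^{V^*})^g\to k^\Omega$ is surjective. Indeed, a function $\phi$ on $\Omega$ has the following fixed extension $z$: put $z(\nu)=\phi(\nu g^n)$ if $\nu g^n\in\Omega$ for some $n$, and put $z(\nu)=0$ otherwise.

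Since $H_1B=0$, the map $\beta$ is surjective and $\ker\beta$ is a quotient of $V_B$. The snake lemma for $g-1$ gives an exact sequence
$$W_B^g\xrightarrow{\beta}(Q\otimes\Psi_B)^g\xrightarrow{\partial}(\ker\beta)_g,\qquad\dim(\ker\beta)_g\le\kappa.$$
The subset $i\Sigma\subset U_B(d)$ is fixed by $g$. So we have a linear map
$$(k^{V^*})^g\to(\ker\beta)_g,\qquad z\mapsto\partial(q\otimes[i\Sigma]\otimes z).$$
Its rank is at most $\kappa$, whereas restriction to $\Omega$ has rank at least $|\Omega|>\kappa$. Some $z$ in its kernel is therefore nonzero on $\Omega$. After rescaling, we obtain $\mu\in\Omega$ and $w\in W_B^g$ with
$$z(\mu)=1,\qquad\beta(w)=q\otimes[i\Sigma]\otimes z.$$

**Step 3: the square.** Let $A\to X$ be the map that is the identity on $e$ and on $U$. Let $B\to Y$ be the map corresponding to $\mu$. These form a commutative square from $i$ to $r$, because $V_A=0$.

Suppose $h\colon B\to X$ is a filler. Then $h$ is the identity on $e$, sends $i\Sigma$ to $\Sigma$, and satisfies $\lambda h=\mu$ on $V$. The vector $h(w)$ lies in $\widetilde K_X^{\,g}$, and
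$$\omega(h(w))=\chi(q)\,z(\lambda h)\,[\Sigma]=[\Sigma].$$
This contradicts (4.1). ∎

### 4.3. No model structure avoids this problem

Suppose $\mathcal M_p^D$ has a model structure with objectwise weak equivalences. Factor $O\to Y$ as a trivial cofibration $O\to X$ followed by a fibration $r\colon X\to Y$. Since $O\to X$ is an objectwise weak equivalence, $X$ lies in $\mathcal C_2^D$. Replacing $X$ by an isomorphic diagram, we may assume both maps lie over the identity of $e$.

We claim that $H_2X=0$. For $E\in\mathcal C_2$, let $E^+$ be obtained by adding to $K$ a summand $k$ on which $\delta$ vanishes. Then $H_2(E^+)=H_2E\oplus k$, and $X^+$ is the pushout of $X\leftarrow O\to O^+$ in $\mathcal C^D$.

Put $H=H_2X$, and note that $H_2O=0$. By (2.1), the same pushout formed in $\mathcal M_p^D$ has
$$T=\operatorname{coker}\bigl(H^{\otimes2}\oplus k^{\otimes2}\to(H\oplus k)^{\otimes2}\bigr)\cong H\oplus H.$$
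The map from $O^+$ to this pushout is a trivial cofibration, hence an isomorphism on $T$. So $H=0$.

Now define $A$ from $X$ as in Proposition 4.2. Factor the weak equivalence $A\to Z$ as a trivial cofibration $i\colon A\to B$ followed by a trivial fibration $B\to Z$. As before, $B$ lies in $\mathcal C_1^D$, and we may assume the maps lie over the identity of $e$.

For $E\in\mathcal C_1$, let $E^+$ be obtained by adding to $W$ a summand $k$ on which $\beta$ vanishes. Then $B^+$ is the pullback of $B\to Z\leftarrow Z^+$ in $\mathcal C^D$, and $H_1Z=0$. By (2.1), the pullback in $\mathcal M_p^D$ has
$$T=\ker\bigl((H_1B\oplus k)^{\otimes2}\to(H_1B)^{\otimes2}\oplus k^{\otimes 2}\bigr)\cong H_1B\oplus H_1B.$$
Its map to $Z^+$ is a trivial fibration, so $H_1B=0$.

By Proposition 4.2, the trivial cofibration $i$ does not lift against the fibration $r$. This is a contradiction.

The same argument applies to the product $\mathcal M$. In every factor other than $\mathcal M_p$, take $O,O^+,Y,A,Z,Z^+$ to be initial. In those factors the map $A\to X$ is unique, and we use $B\to Z$ as the map $B\to Y$. This proves Theorem A. ∎

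**Corollary 4.3.** *The weak factorization system (trivial cofibrations, fibrations) of $\mathcal M_p$ has functorial factorizations but underlies no algebraic weak factorization system.*

*Proof.* An algebraic weak factorization system provides natural fillers for squares from left factors to right factors [BG, §2]. Suppose there is one, and let $D$ be cyclic of order $p$. Factor $O\to Y$ and then $A\to Z$ objectwise. Lemma 3.1 gives $H_2X=0$ and $H_1B=0$. The natural fillers assemble to fillers in $\mathcal C^D$, contradicting Proposition 4.2. ∎

## 5. Proof of Theorem B

The implication (3)⇒(1) is [Hov, Theorem 5.1.3], whose proof does not need functorial factorizations. The implication (1)⇒(2) is trivial. We construct $\mathcal N$ and prove (2)⇒(3). The notation of this section is independent of Sections 3 and 4.

### 5.1. The model category

For an abelian group $I$ and a set $S$, write $I[S]=I\otimes\mathbb Z[S]$.

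Let $\mathcal B$ be the category of pairs $(C,I)$, where $C$ is a small category and $I\colon C\to\mathrm{Ab}$ is a functor. A morphism is a functor $u\colon C\to C'$ together with a natural map $I\to I'u$. This is the category of models of a finitary essentially algebraic theory, so it is locally finitely presentable.

An object of $\mathcal K$ is a pair $(C,I)$ together with functors $U,W\colon C\to\mathrm{Ab}$ and a complex of functors
$$I[\mathcal PU]\xrightarrow{\alpha}W\xrightarrow{\beta}U.$$
A morphism is a morphism of $\mathcal B$ together with compatible maps $U\to U'u$ and $W\to W'u$.

The projection $\pi\colon\mathcal K\to\mathcal B$ is a bifibration. Pullback is restriction. Pushforward has $U'=\mathrm{Lan}_uU$, and $W'$ is the pushout of
$$\mathrm{Lan}_uW\leftarrow\mathrm{Lan}_u(I[\mathcal PU])\to I'[\mathcal PU'].$$
The fibres have the form $\mathrm{Gl}(F,G)$. Hence $\mathcal K$ is bicomplete and $\pi$ preserves colimits.

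The functor $\pi$ has a left adjoint $\iota$, which picks the initial object of each fibre. Let $P$ be the object over $(\ast,0)$ with $U=W=\mathbb Z$ and $\beta=1$. Consider the set of maps
$$\iota0\to\iota b,\qquad\iota(b\sqcup b)\to\iota b,\qquad\iota(\ast,0)\to P,$$
where $b$ runs over representatives of the finitely presentable objects of $\mathcal B$. All the domains are finitely presentable, since $\pi$ preserves colimits.

The small object argument therefore makes $\mathcal K$ a cofibrantly generated model category in which every map is a weak equivalence, with this set generating the cofibrations. The first two families detect isomorphisms in $\mathcal B$. So the trivial fibrations are exactly the maps that are *invertible on $(C,I)$ and objectwise surjective on $W$*.

Any model category in which all maps are weak equivalences is proper. It is also simplicial: take $\mathrm{Map}(X,Y)=\mathrm{cosk}_0\mathrm{Hom}(X,Y)$, with tensors and cotensors given by copowers and powers over sets of vertices. The pushout-product of a simplicial monomorphism with a cofibration $i$ is then a pushout of a coproduct of copies of $i$. Thus
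$$\mathcal N=\mathrm{sSet}\times\mathcal K$$
is proper, simplicial, cofibrantly generated and Quillen equivalent to $\mathrm{sSet}$.

For $E\colon C\to\mathrm{Ab}$, let $F(E)$ be the object
$$I[\mathcal PE]\to I[\mathcal PE]\oplus E\to E$$
over $(C,I)$. A map from $F(E)$ to $X'$ over a given morphism of $\mathcal B$ is the same as a map $E\to W'u$. This has two consequences.

(i) *If $E\to E'$ is a monomorphism with projective cokernel in $\mathrm{Ab}^C$, then $F(E)\to F(E')$ is a cofibration.* Indeed, $E\to E'$ lifts against all epimorphisms.

(ii) *If $X$ is cofibrant, then $0\to I[\mathcal PU]\to W\to U\to0$ is split exact in $\mathrm{Ab}^C$.* Indeed, $F(W)\to X$ is a trivial fibration, so $X$ is a retract of $F(W)$ in its fibre.

### 5.2. The test diagram

Let $D$ be a small category. For $d\in D$, put $C_d=(D/d)^{\mathrm{op}}$. Let $A_d$ be the free abelian group on symbols $\langle g\rangle$, one for each arrow $g$ with codomain $d$. Let $\epsilon\colon A_d\to\mathbb Z$ be the sum of coefficients.

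For $h\in C_d$, let $N_d(h)\subset A_d$ be spanned by those $\langle g\rangle$ such that $h=gh'$ for some $h'$. The inclusions among these subgroups make $N_d$ a functor on $C_d$. The group $S_d=N_d(1_d)$ is spanned by the split epimorphisms onto $d$. Define $I_d$ by the exact sequence
$$0\to I_d\to N_d\xrightarrow{\epsilon}\mathbb Z\to0.$$
The constant functor $\mathbb Z$ is projective, because $1_d$ is initial in $C_d$.

Postcomposition makes all these data functorial in $d$. We write $f_*$ for every map induced by an arrow $f$ of $D$. A family of natural maps indexed by $d$ is *compatible* if it commutes with all $f_*$. By (i), the maps $F(I_d)\to F(N_d)$, formed over $(C_d,I_d)$, give an objectwise cofibration in $\mathcal K^D$.

Suppose $\mathcal N^D$ has the injective model structure. Let $Z\in\mathcal K^D$ be the diagram over $(C_d,I_d)_d$ with $U=W=0$. Take a cofibrant replacement of $(\emptyset,Z)$, and let $X\to Z$ be its second component.

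Then $X$ is objectwise cofibrant, and $X\to Z$ has the right lifting property against objectwise cofibrations. In particular it is an objectwise trivial fibration, so we may assume it is the identity on each $(C_d,I_d)$. Write $U_d,W_d$ for the components of $X_d$. Lifting against $F(I_d)\to F(N_d)$ gives:

(iii) *Every compatible family $I_d\to W_d$ extends to a compatible family $N_d\to W_d$.*

### 5.3. Cardinalities give a degree function

Let $\Gamma$ be the set of compatible families $(\mathbb Z\to U_d)_d$. Put $\bar U_d=\operatorname{colim}_{C_d}U_d$. Since $C_d$ is connected, there are maps $\Gamma\to\bar U_d$, and these commute with all $f_*$. Let $\Gamma_d$ be the image of $\Gamma$ in $\bar U_d$.

**Lemma 5.1.** *Let $f\colon c\to d$ be either an arrow that is not a split epimorphism, or a non-identity automorphism. Then $|\Gamma_c|\ge2^{|\Gamma_d|}$.*

*Proof.* For $\Sigma\subset\Gamma$, write $\Sigma(h)$ for its image in $U_d(h)$ and $\Sigma_d$ for its image in $\Gamma_d$. The maps
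$$I_d(h)\to W_d(h),\qquad x\mapsto\alpha(x\otimes[\Sigma(h)])$$
form a compatible family. Using (iii), extend it to a compatible family $e_\Sigma\colon N_d\to W_d$. Then $\beta e_\Sigma$ vanishes on each $I_d$, so it defines an element $u_\Sigma\in\Gamma$.

We show that the image $\bar u_\Sigma\in\Gamma_c$ determines $\Sigma_d$. This proves the lemma, because every subset of $\Gamma_d$ has the form $\Sigma_d$.

Put $G_d=A_d[\mathcal P\bar U_d]$, and extend $\epsilon$ to a map $G_d\to\mathbb Z[\mathcal P\bar U_d]$. By (ii), choose for each $d$ a natural retraction of $\alpha$. Compose it with the evident map $I_d[\mathcal PU_d]\to G_d$ to obtain a cocone $\rho_d\colon W_d\to G_d$ on $C_d$.

The cocone $\rho_df_*-f_*\rho_c\colon W_c\to G_d$ vanishes on the image of $\alpha$. By (ii), it induces a homomorphism $\theta\colon\bar U_c\to G_d$.

For each object $d$, put
$$w_{\Sigma,d}=e_\Sigma\langle1_d\rangle\in W_d(1_d),\qquad s_{\Sigma,d}=\langle1_d\rangle\otimes[\Sigma_d]-\rho_d(w_{\Sigma,d}).$$
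Since $I_d(1_d)\subset S_d\cap\ker\epsilon$, we have
$$s_{\Sigma,d}\in S_d[\mathcal P\bar U_d],\qquad\epsilon(s_{\Sigma,d})=[\Sigma_d].\tag{5.1}$$

In $W_d(f)$ we have
$$f_*w_{\Sigma,c}=e_\Sigma\langle f\rangle=e_\Sigma\langle1_d\rangle+\alpha\bigl((\langle f\rangle-\langle1_d\rangle)\otimes[\Sigma(f)]\bigr).$$
The first summand on the right is the image of $w_{\Sigma,d}$ under $W_d(1_d)\to W_d(f)$. Hence
$$\rho_df_*w_{\Sigma,c}=\langle f\rangle\otimes[\Sigma_d]-s_{\Sigma,d}.$$
On the other hand, $f_*\Sigma_c=\Sigma_d$, so
$$f_*\rho_cw_{\Sigma,c}=\langle f\rangle\otimes[\Sigma_d]-f_*s_{\Sigma,c}.$$
Subtracting gives
$$\theta(\bar u_\Sigma)=f_*s_{\Sigma,c}-s_{\Sigma,d}.\tag{5.2}$$

Suppose $\bar u_\Sigma=\bar u_{\Sigma'}$, and put $t_c=s_{\Sigma,c}-s_{\Sigma',c}$ and $t_d=s_{\Sigma,d}-s_{\Sigma',d}$. By (5.1) and (5.2),
$$f_*t_c=t_d,\qquad\epsilon(t_d)=[\Sigma_d]-[\Sigma'_d].$$

If $f$ is not a split epimorphism, then no composite $fg$ is one. By (5.1), $f_*t_c$ and $t_d$ then have disjoint supports. Hence $t_d=0$, and $\Sigma_d=\Sigma'_d$.

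If $f$ is a non-identity automorphism, then $c=d$ and $f_*t_d=t_d$. The map $f_*$ permutes the subsets of $\bar U_d$ and fixes $\Sigma_d$. So the coefficient $a\in S_d$ of $[\Sigma_d]$ in $t_d$ is fixed by $f_*$. The group generated by $f$ acts freely on the split epimorphisms onto $d$. Thus $\epsilon(a)$ is a multiple of the order of $f$, or is zero if that order is infinite. In either case $\epsilon(a)\ne1$, so again $\Sigma_d=\Sigma'_d$. ∎

By Lemma 5.1 and Cantor's theorem, $D$ has no non-identity automorphisms, and every endomorphism is a split epimorphism. If $fs=1$, then $sf$ is an idempotent split epimorphism, so $sf=1$. Thus every split epimorphism of $D$ is invertible.

It follows that every non-identity arrow in a skeleton of $D$ strictly lowers the cardinal $|\Gamma_d|$. The skeleton is therefore an inverse category. This proves Theorem B. ∎

## 6. Proof of Theorem C

Let $\mathcal S\subset\mathrm{Top}$ be the coreflective subcategory of sequential spaces, with coreflection $s$. It is generated by $\mathbb N\cup\{\infty\}$ and contains all discs and spheres. In particular, $sX\to X$ is always a weak equivalence.

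By Fajstrup and Rosický [FR, Corollary 3.7 and Theorem 3.9], $\mathcal S$ is a combinatorial model category with the same cofibrations and weak equivalences as $\mathrm{Top}$. So $\mathcal S^D$ has the injective model structure. We transfer it using the following lemma, in which no separation axiom is assumed.

**Lemma 6.1.** *If $A\to B$ is a relative cell complex, then $sA\to sB$ is a relative cell complex with the same attaching maps.*

*Proof.* Attach the cells one at a time. We must show that $s$ preserves the colimit formed at each stage. Let $B'$ be that colimit, and let $E$ be the corresponding colimit of the coreflections. Then $E$ is sequential and $E\to B'$ is a continuous bijection. So it suffices to show that if $x_j\to x$ in $B'$, then $x_j\to x$ in $E$.

At a limit stage, the convergent sequence factors through an earlier stage by compactness [Hov, Proposition 2.4.2].

At a successor stage, write $B'=B_0\cup_\phi D^n$ and $E=sB_0\cup_\phi D^n$. It is enough to find a subsequence converging to $x$ in $E$, since the argument then applies to every subsequence. This is clear if infinitely many terms equal $x$ or lie in the closed subspace $B_0$.

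Otherwise we may assume that all $x_j$ lie in the open cell, differ from $x$, and converge in $D^n$ to a point with image $y$. Then $x_j\to y$ in $E$. The set $\{x_j\}_j\cup\overline{\{y\}}$ is closed in $B'$, because its preimages in $B_0$ and $D^n$ are closed. Hence $x\in\overline{\{y\}}$.

If $y$ is in the open cell, then $x=y$. If $y\in B_0$, the constant sequence $y$ converges to $x$ in $B_0$, hence in $sB_0$. In either case every open neighbourhood of $x$ in $E$ contains $y$. So $x_j\to x$ in $E$. ∎

Every cofibration is a retract, under its domain, of a relative cell complex. The lemma therefore gives:

(a) If $i\colon A\to B$ is a (trivial) cofibration, then so is $si$, and $B=A\sqcup_{sA}sB$.

(b) If $sA\to E$ is a cofibration, then $s(A\sqcup_{sA}E)=E$.

Let $f\colon X\to Y$ be a map in $\mathrm{Top}^D$. Factor $sf$ in the injective structure on $\mathcal S^D$ as a cofibration $sX\to E$ followed by a trivial fibration $E\to sY$. Put $E'=X\sqcup_{sX}E$. Then $X\to E'$ is an objectwise cofibration. By (b), applying $s$ to $E'\to Y$ gives $E\to sY$.

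Let $i$ be any objectwise cofibration. By (a) and coreflectivity, $si$ lifts against $E'\to Y$. Since $i$ is a pushout of $si$, it lifts as well. The same argument works for the other factorization.

So the objectwise cofibrations and the objectwise trivial cofibrations are the left classes of weak factorization systems. Call their right classes $\mathcal R$ and $\mathcal F$. Maps in $\mathcal R$ lie in $\mathcal F$ and are objectwise weak equivalences. Conversely, factor a weak equivalence in $\mathcal F$ as an objectwise cofibration followed by a map in $\mathcal R$. The first factor is objectwise trivial, so the given map is a retract of the second. Hence $\mathcal R=\mathcal F\cap\mathcal W$, and $\mathrm{Top}^D$ has the injective model structure.

For $k$-spaces and for compactly generated weak Hausdorff spaces, the cofibrations and weak equivalences are those of $\mathrm{Top}$. Both subcategories are closed under forming relative cell complexes and under retracts [Hov, §2.4]. The factorizations above therefore stay inside them, and the model structure restricts. ∎

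## 7. A remaining question

Theorem B is a complete classification of shapes for the second question. For the first question, Theorem A gives a classification among generalized Reedy categories, but not among all small categories.

Some non-identity endomorphisms are harmless. Diagrams on the monoid $\{1,g\}$ with $g^2=g$ are equivalent to diagrams on a Reedy category. So they always carry a model structure, although by Theorem B they need carry neither the injective nor the projective one.

We do not know whether every shape that works for all $M$ becomes equivalent to an almost-Reedy category after splitting idempotents.

## References

[BHKKRS] M. Bayeh, K. Hess, V. Karpova, M. Kędziorek, E. Riehl, B. Shipley, *Left-induced model structures and diagram categories*, Contemp. Math. 641 (2015). arXiv:1401.3651.

[BM] C. Berger, I. Moerdijk, *On an extension of the notion of Reedy category*, Math. Z. 269 (2011).

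[BG] J. Bourke, R. Garner, *Algebraic weak factorisation systems I: accessible AWFS*, J. Pure Appl. Algebra 220 (2016). arXiv:1412.6559.

[CS] W. Chachólski, J. Scherer, *Homotopy theory of diagrams*, Mem. Amer. Math. Soc. 155 (2002). arXiv:math/0110316.

[DS] W. G. Dwyer, J. Spalinski, *Homotopy theories and model categories*, Handbook of Algebraic Topology, North-Holland, 1995.

[FR] L. Fajstrup, J. Rosický, *A convenient category for directed homotopy*, Theory Appl. Categ. 21 (2008). arXiv:0708.3937.

[GKR] R. Garner, M. Kędziorek, E. Riehl, *Lifting accessible model structures*, J. Topol. 13 (2020). arXiv:1802.09889.

[HP] Y. Harpaz, M. Prasma, *The Grothendieck construction for model categories*, Adv. Math. 281 (2015).

[HKRS] K. Hess, M. Kędziorek, E. Riehl, B. Shipley, *A necessary and sufficient condition for induced model structures*, J. Topol. 10 (2017). arXiv:1509.08154.

[Hir] P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.

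[Hov] M. Hovey, *Model Categories*, Amer. Math. Soc., 1999.

[Lur] J. Lurie, *Higher Topos Theory*, Princeton Univ. Press, 2009.

[Mos] L. Moser, *Injective and projective model structures on enriched diagram categories*, Homology Homotopy Appl. 21 (2019). arXiv:1710.11388.

[RB] A. Rădulescu-Banu, *Cofibrations in homotopy theory*. arXiv:math/0610009.

[Roi] A. Roig, *Model category structures in bifibred categories*, J. Pure Appl. Algebra 95 (1994).

[Shu] M. Shulman, *Reedy categories and their generalizations*. arXiv:1507.01065.

[Sta] A. E. Stanculescu, *Bifibrations and weak factorisation systems*, Appl. Categ. Structures 20 (2012).
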